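\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\DeclareMathOperator{\sort}{sort}

\title{Avoiding arbitrary cosets of maximal parabolic subgroups of $S_k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A05, 05A15; Secondary 05A19, 05A20}

\begin{document}

\begin{abstract}
Mansour and Vainshtein counted the permutations avoiding a maximal parabolic
subgroup of $S_k$, or one of its $k$ cyclic shifts, by a rational function whose
denominator is a rook polynomial. We determine all the cosets, one-sided or
two-sided, for which their formula holds, and prove the resulting equalities
bijectively. For every other one-sided coset the formula is an upper bound. This
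bound is strict for all $n\gs k+2$, and exceeds the true value by an exponential
factor.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

Put $[p]=\{1,\dots,p\}$. An \emph{occurrence} of a \emph{pattern} $\tau\in S_k$ in
$\pi\in S_n$ is a set of $k$ entries of $\pi$ that stand in the same relative order
as the entries of $\tau$. For $T\subset S_k$, we write $S_n(T)$ for the set of
permutations in $S_n$ that \emph{avoid} $T$, that is, have no occurrence of any
member of $T$.

Throughout the paper $l,m\gs1$, $k=l+m$, $\lambda=\min\{l,m\}$ and
$\mu=\max\{l,m\}$. The \emph{maximal parabolic subgroup} $P_{l,m}$ is the
stabilizer of the set $[l]$ in $S_k$. Let $f_{l,m}(n)=|S_n(P_{l,m})|$, and let
$R_{l,m}(x)=\sum_j j!\binom lj\binom mj x^j$ be the rook polynomial of the
$l\times m$ board. Mansour and Vainshtein \cite{MV} proved that
\begin{equation}\label{mv}
F_{l,m}(x)=\sum_{n\gs0}f_{l,m}(n)x^n=\frac1{R_{l,m}(-x)}
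\sum_{j=0}^{\lambda}(-1)^jj!\binom lj\binom mj x^j\sum_{i=0}^{k-j-1}i!\,x^i,
\end{equation}
and that the same formula holds for the $k$ cosets $\sigma^aP_{l,m}$, where
$\sigma=(2,3,\dots,k,1)$. They asked for a bijection explaining why the answer is
independent of $a$.

Other cosets have since been studied in a different language: the one-sided cosets
of $P_{l,m}$ are, up to inversion, the complete bipartite partially ordered
patterns, see \cite{GK,KP}. Kitaev and Pyatkin \cite{KP} extended \eqref{mv} to
$k-2$ further cosets when $l=2$ (for $k=4$ see also \cite{Bi}). They also
enumerated all the cases with $k\ls5$, and found that \eqref{mv} fails for one
symmetry class. Bean, Nadeau, Pantone and Ulfarsson \cite{BNPU} proved that the
permutations avoiding a partially ordered pattern of height at most two have a
rational generating function; this covers every one-sided coset. The set
$\{2143,2413,3142,3412\}$, which defines Waton's $X$-class, is a two-sided coset of
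$P_{2,2}$, and Elizalde \cite{El} showed by a bijection that it obeys \eqref{mv}.
Here we compare \eqref{mv} with every coset, for all $l$ and $m$.

A word of \emph{type} $(l,m)$ consists of $l$ ones and $m$ zeros. For two such
words $v$ and $w$, put
$$
T_{v,w}=\{\tau\in S_k: w_{\tau_i}=v_i\text{ for all }i\},\qquad
f_{v,w}(n)=|S_n(T_{v,w})|.
$$
The sets $T_{v,w}$ are exactly the \emph{two-sided cosets} $\tau P_{l,m}\tau'$, or
equivalently, the cosets of the conjugates of $P_{l,m}$. The left cosets of
$P_{l,m}$ correspond to $v=1^l0^m$, and in this case we write $f_w(n)$ for
$f_{v,w}(n)$. The cosets $\sigma^aP_{l,m}$ are those for which $w$ has at most three
\emph{runs} (maximal blocks of equal letters).

We call $w$ \emph{admissible} if it has at most three runs, or if all its runs other
than the first and the last have length one. We call the pair $(v,w)$ a \emph{cross}
if both words have exactly three runs and their first letters differ.

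\begin{main}
Let $v$ and $w$ be words of type $(l,m)$.

{\rm(i)} One has $f_w(n)\ls f_{l,m}(n)$ for all $n$. If $w$ is admissible, then
equality holds for all $n$.

{\rm(ii)} If $w$ is not admissible, then $f_w(n)<f_{l,m}(n)$ for all $n\gs k+2$, and
$f_w(n)/f_{l,m}(n)$ tends to zero exponentially fast.

{\rm(iii)} Let both $v$ and $w$ have at least three runs. If $(v,w)$ is a cross, then
$f_{v,w}(n)=f_{l,m}(n)$ for all $n$. Otherwise $f_{v,w}(k+1)<f_{l,m}(k+1)$.
\end{main}

The proof occupies Section~2. All the equalities come from one bijection, which in
particular answers the question of \cite{MV}.

The first consequence is the exact range of validity of \eqref{mv}.

\begin{corollary}
The generating function of $\{f_{v,w}(n)\}$ is given by \eqref{mv} if and only if
either $(v,w)$ is a cross, or one of $v,w$ has two runs and the other is admissible.
For $l,m\gs2$, exactly $2k-2$ of the $\binom kl$ left cosets of $P_{l,m}$ obey
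\eqref{mv}.
\end{corollary}

\begin{proof}
The first claim follows from the Main Theorem and Lemma~\ref{sym} below. There are
$k$ words with at most three runs. The other admissible words are two words with $2j$
runs for each $j=2,\dots,\lambda$, and $\mu-\lambda$ words with an odd number of
runs. The total is $k+2(\lambda-1)+\mu-\lambda=2k-2$.
\end{proof}

The second consequence concerns growth rates.

\begin{corollary}
Let $\gamma$ be the largest root of the Laguerre polynomial
$L_\lambda^{\mu-\lambda}$. Then $\limsup_{n\to\infty}f_w(n)^{1/n}\ls\gamma$, with
equality if and only if $w$ is admissible.
\end{corollary}

\begin{proof}
Combine (i) and (ii) with the relation $f_{l,m}(n)\sim c\gamma^n$, see
\cite[Corollary~1.2]{MV}.
\end{proof}

\section{Proofs}

An occurrence of a pattern from $T_{v,w}$ is a set of $k$ entries, each labelled $0$
or $1$, whose labels read $v$ from left to right and $w$ from bottom to top. We begin
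with the symmetries of this notion.

\begin{lemma}\label{sym}
The number $f_{v,w}(n)$ does not change if one reverses $v$, reverses $w$, exchanges
$v$ with $w$, or interchanges the letters $0$ and $1$ in both words. In particular,
$f_w(n)$ does not change if one reverses $w$ or interchanges its letters, and
$f_{l,m}(n)=f_{m,l}(n)$.
\end{lemma}

\begin{proof}
The first three operations correspond to the reversal, the complement and the inverse
of permutations. The fourth one does not change the set $T_{v,w}$.
\end{proof}

We first prove the equalities. Write $w=0^{c_0}10^{c_1}1\cdots10^{c_l}$, and call
$(v,w)$ \emph{standard} in the following two cases:
\begin{itemize}
\item[(a)] $v=1^b0^m1^{l-b}$ with $1\ls b\ls l$, and $w=0^{c_0}1^l0^{c_l}$;
\item[(b)] $v=1^l0^m$ and $w=0^{c_0}1^a(01)^{l-a}0^{c_l}$, where $1\ls a<l$,
$c_l\gs1$, and $c_0=0$ if $a>1$. Here we put $b=l$.
\end{itemize}

For a standard pair we define a procedure that searches $\pi\in S_n$ for an
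occurrence. It is in the spirit of the encodings of permutations by weighted paths
\cite{FV,El}, and it deletes superfluous entries, as is done in \cite{MV,KP}.

Each entry that has not been deleted is \emph{free}, \emph{black} or \emph{white};
the numbers of such entries are denoted by $N$, $i$ and $j$, respectively. Initially
all entries are free. The values of the black entries cut the range of values into
\emph{gaps}, numbered $0,\dots,i$ from bottom to top. The procedure \emph{succeeds}
as soon as $(i,j)=(l,m)$, and \emph{fails} as soon as $N+i+j<k$. Until then it makes
the following steps.

\smallskip
\emph{Step A} (made if $i<l$). Among the free and white entries, take the leftmost one
if fewer than $b$ of the present black entries were taken from the left, and the
rightmost one otherwise. If this entry is free, make it black. If it is white, delete
it.

\emph{Step B} (made if $i=l$). Let $g$ be the lowest gap with fewer than $c_g$ white
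entries. If this gap contains free entries, make one of them white: the lowest if
$g<l$, the highest if $g=l$. Otherwise delete a black entry: the one bounding the gap
from above if $g<l$, and from below if $g=l$.
\smallskip

Each step decreases $2N+i+j$, so the procedure stops. Along with it we update a word
in the symbols $0,1,*$, called the \emph{skeleton}, which has one star in each gap and
initially equals $*$. A new black entry replaces the star of its gap by ${*}1{*}$. A
new white entry replaces it by $0{*}$ if $g<l$, and by ${*}0$ if $g=l$. Deletion of a
white entry erases its $0$. Deletion of a black entry erases its $1$ and the star of
gap $g$. By induction, the remaining entries read from bottom to top spell the
skeleton, where $1$ stands for a black entry, $0$ for a white one, and $*$ for a
possibly empty string of free entries.

\begin{lemma}\label{skel}
The skeleton always has the form
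$$
0^p{*}\;10^{e_1}{*}\;10^{e_2}{*}\cdots10^{e_i}{*}\;0^q,
\qquad p\ls c_0,\quad e_i+q\ls c_l,
$$
where $e_0=0$ by convention. In case {\rm(a)} all $e_h$ vanish. In case {\rm(b)} one
has $e_h\ls1$ for all $h$, and $e_h=0$ for $h<a$.
\end{lemma}

\begin{proof}
Step A either erases a zero or inserts a term $0$ into the sequence $(e_h)$, and both
operations preserve the conditions. So does the creation of a white entry, by the
choice of $g$.

Suppose that Step B deletes a black entry. In case (a) one has $g\in\{0,l\}$, and $p$,
$q$ do not change. In case (b) there are three possibilities. If $g=0$, then $p<c_0$
and $a=1$; the term $e_1$ is removed from the sequence and added to $p$. If $0<g<l$,
then $g\gs a$, and the term $e_g=0$ is removed. If $g=l$, then the term $e_l$ is
removed and added to $q$, and the new value of $q$ is at most $c_l-1$. Each time the
conditions are preserved.
\end{proof}

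\begin{lemma}\label{fail}
The procedure fails if and only if $\pi$ avoids $T_{v,w}$.
\end{lemma}

\begin{proof}
At every moment at most $b$ of the black entries were taken from the left, and at most
$l-b$ from the right. Among the remaining entries, the former occupy the first
positions and the latter occupy the last positions. Suppose that the procedure
succeeds. By Lemma~\ref{skel}, each gap $g$ has at most $c_g$ white entries, and hence
exactly $c_g$. So the black entries labelled $1$ and the white entries labelled $0$
form an occurrence.

For the converse it suffices to show that if the remaining entries contain an
occurrence, then they still do after the deletion of an entry $z$. By the rules, $z$
has fewer than $b$ remaining entries to its left, or fewer than $l-b$ to its right.
The same holds for every black entry. So none of these entries can have label $0$.

If $z$ is a white entry counted by $p$, or a black entry deleted with $g=0$, then
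fewer than $c_0$ entries lie below $z$. If $z$ is a white entry counted by $q$, or a
black entry deleted with $g=l$, then fewer than $c_l$ entries lie above $z$. In these
cases $z$ cannot have label $1$ either, and so belongs to no occurrence.

Otherwise we are in case (b), and $z$ lies immediately above the $h$th lowest black
entry $y$, for some $h\gs a$. Take an occurrence in which $z$ has label $1$. Every
black entry is to the left of all the entries labelled $0$. If $y$ is not in the
occurrence, we replace $z$ by $y$. If it is, then $y$ and $z$ represent adjacent ones
of $w$. Hence $w$ starts with $1^a$, and $z$ represents a letter of this run. Thus
fewer than $a$ entries of the occurrence lie below $z$, and all of them are labelled
$1$. One of the $h\gs a$ black entries below $z$ is therefore unused, and we replace
$z$ by that entry.
\end{proof}

\begin{theorem}\label{bij}
For every standard pair $(v,w)$ there is an explicit bijection between $S_n(T_{v,w})$
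and $S_n(P_{l,m})$.
\end{theorem}

\begin{proof}
Number the free entries from bottom to top, and the white entries in the order in
which they became white. The \emph{residue} at a given moment consists of the numbers
$N_0,\dots,N_i$ of free entries in the gaps, together with the left-to-right order of
the free and white entries. So it is a weak composition of $N$ into $i+1$ parts and a
linear order on $N+j$ symbols. The initial residue is just $\pi$.

The \emph{record} of Step A is either ``a black entry appears in gap $g$'', where
$0\ls g\ls i$, or ``white entry $h$ is deleted'', where $h\in[j]$. The record of Step B
is either ``a white entry appears'' or ``a black entry is deleted''. An appearance
requires $N\gs1$. The \emph{code} of $\pi$ is the sequence of records followed by the
final residue. The list of possible records, their effect on $(N,i,j)$, and the
stopping rule do not involve $v$ or $w$. Hence the set of formally possible codes
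depends only on $n$, $l$ and $m$.

Every such code comes from exactly one permutation. Indeed, the records preceding a
step determine the skeleton, the end used in Step A, and the gap used in Step B. Given
these data and the record of the step, any residue after the step comes from a unique
residue before it:
\begin{itemize}
\item a deleted white entry is put back at the appropriate end;
\item a new black entry in gap $g$ is put back at the appropriate end as free entry
number $N_0+\dots+N_g+1$, and the parts $N_g,N_{g+1}$ are replaced by $N_g+N_{g+1}+1$;
\item a new white entry becomes the lowest free entry of gap $g$ (the highest if
$g=l$);
\item for a deleted black entry, a part $N_g=0$ is inserted.
\end{itemize}

By Lemma~\ref{fail}, the set $S_n(T_{v,w})$ corresponds to the codes ending in
failure. The pair $(1^l0^m,1^l0^m)$, which gives $P_{l,m}$, is standard. The required
bijection encodes with one pair and decodes with the other.
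\end{proof}

Next we turn to the upper bound. Fix an arbitrary word $w$ of type $(l,m)$, and write
$y\preceq u$ if $y$ is a subsequence of $u$. A \emph{chain} is a sequence of binary
words, each obtained from the previous one by \emph{switching} a single $0$ to $1$.
Switching the places $\pi_1,\dots,\pi_n$ in turn identifies $S_n$ with the set of
\emph{maximal} chains, those going from $0^n$ to $1^n$. For $A\subset\{0,1\}^n$, let
$\nu(A)$ be the number of maximal chains that miss $A$. Then
$$
f_w(n)=\nu\bigl(\{u\in\{0,1\}^n: w\preceq u\}\bigr).
$$

We use the classical shifting operation of extremal set theory, see \cite{Fr}. Fix two
adjacent places. The \emph{mirror image} of a word, or of a chain, is obtained by
transposing these places. The \emph{shift} $A'$ of $A$ is obtained by replacing each
word of $A$ that reads $01$ in these places by its mirror image, unless the latter is
already in $A$. A chain is \emph{gained} by the shift if it misses $A'$, while both it
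and its mirror image meet $A$.

\begin{lemma}\label{shift}
The difference $\nu(A')-\nu(A)$ is at least the number of gained maximal chains; in
particular, it is nonnegative. The same holds for the chains with prescribed first and
last words, provided that these words read $00$ and $11$, respectively, in the two
places.
\end{lemma}

\begin{proof}
Pair each chain with its mirror image. If both chains of a pair miss $A$, then both
miss $A'$. If one of them misses $A$, then none of their words lies in $A$ together
with its mirror image, so the chain that passes through $01$ misses $A'$. The gained
chains belong to the other pairs.
\end{proof}

For a word $x$, let $w/x$ be what is left of $w$ after removing its longest prefix that
is a subsequence of $x$. For a word $y$ of type $(l',m')$, put $\sort(y)=1^{l'}0^{m'}$.
The following sets interpolate between the coset and the subgroup:
$$
A_j=\{xy\in\{0,1\}^n: |y|=j,\ \sort(w/x)\preceq y\},\qquad 0\ls j\ls n.
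$$
Indeed, $\nu(A_0)=f_w(n)$ and $\nu(A_n)=f_{l,m}(n)$.

Fix $j<n$, and write words of length $n$ as $xz$ with $z=z_1\dots z_{j+1}$. Put
$A_{j,0}=A_j$, and for $p\in[j]$ let $A_{j,p}$ be the shift of $A_{j,p-1}$ at the
places of $z_p$ and $z_{p+1}$. Let $(l',m')$ be the type of $w/x$, and $(t,s)$ the type
of $z$. We call $xz$ \emph{degenerate} if $l'm'=0$, or $t<l'$, or $s<m'$.

\begin{lemma}\label{sweep}
A degenerate word $xz$ lies in $A_{j,p}$ if and only if $t\gs l'$ and $s\gs m'$. A
nondegenerate one lies in $A_{j,p}$ if and only if $\sum_{i\in I}z_i\gs l'$, where
$c=s-m'+l'$ and
$$
I=\begin{cases}[c+1]\setminus\{p+1\}&\text{if $w/x$ starts with $0$ and $p<c$},\\
[c]&\text{otherwise}.\end{cases}
$$
Moreover, $A_{j,j}=A_{j+1}$.
\end{lemma}

\begin{proof}
The shifts preserve $x$, $t$ and $s$, so we may fix these. In the degenerate case,
membership in $A_j$ and membership in $A_{j+1}$ are both equivalent to $t\gs l'$,
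$s\gs m'$, and the shifts do nothing.

In the nondegenerate case $1\ls c\ls j$. The relation $1^{l'}0^{m'}\preceq z$ means
that at most $s-m'$ zeros precede the $l'$th one of $z$. Hence $xz\in A_{j+1}$ if and
only if $z_1+\dots+z_c\gs l'$. If $w/x$ starts with $1$, this is also the condition for
$xz\in A_j$. If $w/x$ starts with $0$, then $xz\in A_j$ means that $z_2\dots z_{j+1}$
contains $1^{l'}0^{m'-1}$ when $z_1=0$, and $1^{l'}0^{m'}$ when $z_1=1$. In both cases
this says that $z_2+\dots+z_{c+1}\gs l'$. This proves the claim for $p=0$.

Now apply the shift at $z_p,z_{p+1}$ to a set given by $\sum_{i\in I}z_i\gs l'$. If
$p\notin I$ and $p+1\in I$, its effect is to replace $p+1$ by $p$ in $I$. Otherwise it
has no effect. The claim follows by induction on $p$, and for $p=j$ one gets $I=[c]$.
\end{proof}

Lemmas~\ref{shift} and~\ref{sweep} show that
\begin{equation}\label{delta}
\delta(n)=f_{l,m}(n)-f_w(n)\gs0.
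\end{equation}
More precisely, $\delta(n)$ is at least the sum, over all the shifts leading from $A_0$
to $A_n$, of the numbers of gained chains. To exhibit such chains we use the following
consequence of Lemma~\ref{sweep}:
\begin{equation}\label{miss}
\begin{gathered}
\text{$xz\notin A_{j+1}$ implies $xz\notin A_{j,p}$, provided that $z_{p+1}=1$,}\\
\text{or $z$ consists of zeros, or $w/x$ does not start with $0$.}
\end{gathered}
\end{equation}

\begin{theorem}\label{strict}
Let $w$ be nonadmissible. Then $\delta(n)>0$ for all $n\gs k+2$. Moreover, there is an
integer $n_0$ such that for all $n$,
\begin{equation}\label{conv}
\delta(n)\gs\frac1{(k^2)!}\sum_{\substack{r+s=n-n_0\\ r,s\gs k^2}}f_w(r)f_w(s).
\end{equation}
\end{theorem}

\begin{proof}
The word $w$ has at least four runs, and some run other than the first and the last has
length at least two. By Lemma~\ref{sym} we may assume that
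$$
w=\alpha\,1\,0^d\,1\beta,\qquad d\gs2,
$$
where $1\beta$ has type $(p,q)$ with $q\gs1$.

Let first $n=k+2$ and $j=p+q$. Consider the following two words, in which the bar
separates $x$ from $z$:
$$
u=\alpha\,001\,0^{d-1}\mid1^{p-1}\,01\,0^{q},\qquad
u'=\alpha\,101\,0^{d-1}\mid1^{p-1}\,01\,0^{q-1}1.
$$
We call $z_{p+1}$ the \emph{marked} letter, and define a maximal chain $\Gamma$ as
follows. Switch the marked letter, and then the other ones of $u$. Switch the last
letter of $z$, and then the letter following $\alpha$; this gives $u'$. Finally, switch
the remaining zeros of $z$ from right to left, and then those of $x$.

We claim that $\Gamma$ is gained by the shift from $A_{j,p-1}$ to $A_{j,p}$. For $u$ one
has $w/x=01\beta$, for $u'$ one has $w/x=1\beta$, and $c=p$ in both cases. By
Lemma~\ref{sweep}, both $u$ and the mirror image of $u'$ lie in $A_{j,p-1}$. In view of
\eqref{miss}, it remains to check that $\Gamma$ misses $A_{j+1}$.

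Before $u'$ is reached, $x=\alpha'00\varepsilon0^{d-1}$ with $|\alpha'|=|\alpha|$ and
$\varepsilon\in\{0,1\}$. The prefix of $w$ contained in $\alpha'00\varepsilon$ is at
most $\alpha1$, so $w/x$ ends with $01\beta$. On the other hand,
$1^p0^{q+1}\not\preceq z$. From $u'$ on, $x=\alpha'1\varepsilon1y$ with $|y|=d-1$. As
$d\gs2$, the prefix of $w$ contained in $\alpha'1\varepsilon1$ is at most $\alpha10$, so
$w/x$ ends with $1\beta$. On the other hand, $1^p0^q\not\preceq z$. The claim is proved.

For larger $n$, let $e=w_k$, write $\bar e=1-e$, and insert three constant segments into
all the words of $\Gamma$:
\begin{itemize}
\item a segment $X$ of letters $1-w_1$, at the beginning of $x$;
\item a segment $Y$ of letters $e$, after the first $|\alpha|$ original letters of $x$
if $e=0$, and after the first $|\alpha|+3$ of them if $e=1$;
\item a segment $Z$ of letters $\bar e$, at the beginning of $z$ if $e=1$, and at its end
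if $e=0$.
\end{itemize}
Now $j=p+q+|Z|$, and we consider the shift at the marked letter and its left neighbor.
The segments $X$ and $Y$ do not affect the above statements about $w/x$, since the
letter of $w$ following the relevant prefix differs from the inserted one. The segment
$Z$ creates no new subsequence $1^p0^q$ or $1^p0^{q+1}$, and it increases $c$ and the
index of the marked letter by the same amount. So the padded chain misses $A_{j+1}$,
while both it and its mirror image meet the set being shifted.

We extend the padded chain to a maximal one by switching the segments of ones before it,
and the segments of zeros after it. The result is gained if the two added parts,
including their ends, miss $A_{j+1}$ and satisfy a proviso of \eqref{miss}. The proviso
is automatic in the second part, where the marked letter is $1$.

\smallskip
\emph{Case $w_1\ne w_k$.} Take $Y$ empty. One of $X$, $Z$ consists of ones and the other
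of zeros. Switch $X$ along any maximal chain whose words do not contain $w$, and $Z$
along any maximal chain whose words do not contain $1^l0^m$. While $X$ is being switched,
all other letters equal $\bar e$, so $w/x$ contains the letter $e$ and $z$ does not.
While $Z$ is being switched, all other letters equal $1-w_1$, so $w/x=w$, and $z$ has the
form $Z1\dots1$ or $0\dots0Z$. Thus $A_{j+1}$ is missed. In the first part either $z$
consists of zeros, or $w/x=w$ starts with $1$. Different lengths of $Z$ give different
shifts, and therefore
$$
\delta(n)\gs\sum_{r+s=n-k-2}f_w(r)f_{l,m}(s).
$$
Both assertions follow, in view of \eqref{delta}.

\smallskip
\emph{Case $w_1=w_k=e$.} Switch $Y$ along any maximal chain whose words do not contain
$w$. Meanwhile all other letters equal $\bar e$, so $A_{j+1}$ is missed. If this is the
first part, then $z$ consists of zeros. Taking $X$ and $Z$ empty, we get
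$\delta(n)\gs f_w(n-k-2)$. This is positive, since the words $1\dots10\dots0$ do not
contain $w$.

Now let $|Y|\gs k$, and switch $X$ and $Z$ jointly. Meanwhile all other letters equal
$e$, so $w/x=w/(Xe^k)$ is empty or starts with $\bar e$. If this is the first part, then
$e=0$, and a proviso of \eqref{miss} holds. Further, $z=Z1\dots1$ if $e=1$, and
$z=0\dots0Z$ if $e=0$. Hence $xz\in A_{j+1}$ if and only if $\sort(w/(Xe^k))\preceq Z$.
Apply Lemmas~\ref{shift} and~\ref{sweep} to the last $|Z|$ places of the words $Xe^kZ$.
They show that the number of ways to switch $X$ and $Z$ while missing $A_{j+1}$ is at
least $g(|X|,|Z|)$, where $g(a,b)$ counts the chains from $0^ae^k0^b$ to $1^ae^k1^b$ whose
words do not contain $w$. For fixed $n$ and $|Z|$, the length of $Y$ is determined by the
moment at which the marked letter is switched. So no chain is counted twice for the same
shift, and
$$
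\delta(n)\gs\sum_{\substack{r+s=n-k-2\\ r\gs k}}f_w(r)\sum_{a+b=s}g(a,b).
$$

To deduce \eqref{conv} with $n_0=2$, we show that
$f_w(s+k)\ls(k^2)!\sum_{a+b=s}g(a,b)$ whenever $s+k\gs k^2$. For this inequality we may
assume that $e=1$, by interchanging the letters and reversing the chains. Take a chain
counted by $f_w(s+k)$, and let $y$ be its word with $k^2$ ones. Any word with $k$ runs of
ones contains $w$, so $y$ has fewer such runs, and hence has $k$ consecutive ones. Replace
the part of the chain before $y$ by one that starts from these $k$ ones and switches the
other ones of $y$ moving outwards. Each new word is a factor of $y$ padded with zeros, so
it does not contain $w$. The new chain is counted by some $g(a,b)$ with $a+b=s$, and it
determines the old chain up to the order of the first $k^2$ switches.
\end{proof}

We now consider two-sided cosets. For $e\in\{0,1\}$, let $\xi_e+1$ and $\eta_e+1$ be the
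numbers of runs of the letter $e$ in $v$ and in $w$, respectively.

\begin{theorem}\label{two}
One has $f_{v,w}(k+1)\ls f_{l,m}(k+1)$, and the inequality is strict unless
$\xi_0\eta_0=\xi_1\eta_1=0$.
\end{theorem}

\begin{proof}
For $\pi\in S_{k+1}$, let $D(\pi)$ be the set of entries whose deletion leaves a member of
$T_{v,w}$. Then $\sum_\pi|D(\pi)|=(k+1)^2l!\,m!$. Writing $t_+=\max\{t,0\}$, we get
$$
(k+1)!-f_{v,w}(k+1)=l!\,m!\bigl((k+1)^2-E\bigr),\qquad
E=\frac1{l!\,m!}\sum_\pi(|D(\pi)|-1)_+ .
$$
For the subgroup itself we count chains in $\{0,1\}^{k+1}$. The words containing $1^l0^m$
are $l+1$ words with $l$ ones and $m+1$ words with $l+1$ ones, and $k+1$ pairs of them
differ by a switch. Hence
$$
(k+1)!-f_{l,m}(k+1)=l!\,m!\bigl(2(l+1)(m+1)-k-1\bigr).
$$
This corresponds to $E=l(l+1)+m(m+1)$, so we have to compare $E$ with that value.

The \emph{span} of a run occupying the places $s,\dots,t$ is the interval
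$\{s,\dots,t+1\}$. The common element of two consecutive spans is a \emph{break}. A
\emph{cell} is a product $I\times J$, where $I$ and $J$ are the spans of a run of $v$ and a
run of $w$ with the same letter. Let $v^+$ and $w^+$ be obtained by lengthening these two
runs by one. An entry $(i,\pi_i)$ lying in the cell belongs to $D(\pi)$ if and only if
$\pi\in T_{v^+,w^+}$. In particular, $D(\pi)$ contains either all or none of the entries
in a cell.

List $D(\pi)$ from left to right, and call two consecutive elements a \emph{jump} if no
cell contains both. A cell $C$ contains at most $(|D(\pi)\cap C|-1)_+$ pairs of
consecutive elements. Therefore
$$
E\ls E'+\sum_CE_C,\qquad E_C=\frac1{l!\,m!}\sum_\pi(|D(\pi)\cap C|-1)_+,
$$
where $l!\,m!\,E'$ is the total number of jumps in all $\pi\in S_{k+1}$.

Let $C$ come from runs of ones of lengths $a$ and $b$. The set $T_{v^+,w^+}$ has
$(l+1)!\,m!$ elements. On average they have $(a+1)(b+1)/(l+1)$ entries in $C$, and the
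proportion of those having none is $\binom{l-a}{b+1}/\binom{l+1}{b+1}$. Hence
\begin{align*}
E_C&=(a+1)(b+1)-(l+1)+(l+1)\binom{l-a}{b+1}\Big/\binom{l+1}{b+1}\\
&=\frac{l+1}l\,ab-\frac{(l-a)(l-b)}l(1-\kappa),
\end{align*}
where $\kappa=0$ if $a+b\gs l$, and
$\kappa=\binom{l-1-a}b/\binom{l-1}b\ls1-\frac1{l-1}$ otherwise. Thus $1-\kappa>1/l$
whenever $(l-a)(l-b)>0$. Summation over the runs of ones gives $\sum a=\sum b=l$,
$\sum(l-a)=l\xi_1$ and $\sum(l-b)=l\eta_1$. The runs of zeros are treated in the same way,
and we obtain
$$
\sum_CE_C\ls l(l+1)+m(m+1)-\xi_0\eta_0-\xi_1\eta_1,
$$
with strict inequality unless $\xi_0\eta_0=\xi_1\eta_1=0$. By Lemma~\ref{jump} below,
$E'\ls\xi_0\eta_0+\xi_1\eta_1$, which completes the proof.
\end{proof}

We can now assemble the proof of the Main Theorem. The inequality in (i) is \eqref{delta}.
If $w$ is admissible, then, after interchanging the letters of $w$ (and $l$ with $m$) if
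necessary, the pair $(1^l0^m,w)$ is standard. A cross is standard after interchanging the
letters in both words, if necessary. So Lemma~\ref{sym} and Theorem~\ref{bij} give the
equalities in (i) and (iii).

Let both $v$ and $w$ have at least three runs, so that $\xi_0+\xi_1>0$ and
$\eta_0+\eta_1>0$. If $\xi_0\eta_0=\xi_1\eta_1=0$, then $\xi_e=\eta_{1-e}=0$ for some $e$,
which means that $(v,w)$ is a cross. Hence Theorem~\ref{two} gives the rest of (iii).

The first claim of (ii) is contained in Theorem~\ref{strict}. For the second, put
$G(x)=\sum_{n\gs k^2}f_w(n)x^n$. This function is rational by the result of \cite{BNPU}
quoted in Section~1. Since $f_{l,m}(n)\sim c\gamma^n$, the radius of convergence of $G$ is
at least $1/\gamma$, and \eqref{conv} gives
$$
x^{n_0}G(x)^2\ls(k^2)!\,F_{l,m}(x)=O\bigl((1-\gamma x)^{-1}\bigr)
\qquad\text{as }x\uparrow1/\gamma.
$$
So $G$ has no pole at $1/\gamma$. By Pringsheim's theorem its radius of convergence
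exceeds $1/\gamma$, and (ii) follows. \qed

\medskip
We still owe the estimate for the number of jumps used in Theorem~\ref{two}.

\begin{lemma}\label{jump}
Let $\xi=\min\{\xi_0,\xi_1\}$ and $\eta=\min\{\eta_0,\eta_1\}$. Then $E'\ls2\xi\eta$.
\end{lemma}

\begin{proof}
Let $y,z$ be a jump in $\pi$, with $y$ to the left of $z$. When one entry is deleted, every
other entry receives a letter of $v$ from its position and a letter of $w$ from its value.
If we delete $z$ instead of $y$, the first of these letters changes for a third entry
exactly when its position is a break strictly between the positions of $y$ and $z$. The
same holds for the second letter and the values. The two letters agree after either
deletion. So $\pi$ maps the breaks of $v$ strictly between the positions of $y$ and $z$
onto the breaks of $w$ strictly between their values. Let there be $d$ of each, numbered
from $y$ towards $z$, and let $\theta\in S_d$ be the induced permutation.

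These breaks separate consecutive spans $I_0,\dots,I_d$ of $v$ and $J_0,\dots,J_d$ of $w$,
the latter listed upwards or downwards, with $y\in I_0\times J_0$ and $z\in I_d\times J_d$.
When $y$ is deleted, $z$ receives the letters of $I_d$ and $J_d$, and the $h$th breaks
receive those of $I_{h-1}$ and $J_{h-1}$. Hence $I_h$ and $J_h$ have the same letter for
every $h$, and $\theta(h)\equiv h\pmod2$. Since $y$ and $z$ share no cell, $d\gs1$. If
$\theta(1)=1$ or $\theta(d)=d$, then an entry between $y$ and $z$ shares a cell with one of
them, and so lies in $D(\pi)$, which is impossible. Consequently $d=2j+1$ or $d=2j+2$ with
$j\gs1$.

Fix the spans and $\theta$. Then $\pi$ lies in the set $T_{v^+,w^+}$ of the cell
$I_0\times J_0$ and has $d$ prescribed entries, and it has at most one jump with these
spans. For $d=2j+1$ there are at most $j\,(j!)^2$ choices of $\theta$, and $(l-j)!\,(m-j)!$
ways to complete $\pi$. For $d=2j+2$ there are at most $j^2(j!)^2$ choices of $\theta$, and
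at most $(l-j)!\,(m-j)!/(\lambda-j)$ ways to complete $\pi$.

The words $v$ and $w$ have at most $2\xi+3$ and $2\eta+3$ runs, so
$j\ls\min\{\xi,\eta\}$. For $d=2j+1$ there are at most $2(\xi+1-j)$ and $2(\eta+1-j)$ blocks
of $d+1$ consecutive runs in $v$ and $w$, and the letters determine the direction. For
$d=2j+2$ there are at most $\xi+1-j$ and $\eta+1-j$ such blocks for each of the two initial
letters, and there are two directions. In both cases the spans can be chosen in at most
$$
4(\xi+1-j)(\eta+1-j)\ls4\xi\eta\,\frac{(\lambda-j)^2}{(\lambda-1)^2}
$$
ways, where we have used $\xi,\eta\ls\lambda-1$. For $\lambda=1$ there are no jumps. For
$\lambda\gs2$ we use $\binom lj,\binom mj\gs\lambda$ and get
\begin{align*}
E'&\ls4\xi\eta\sum_{j=1}^{\lambda-1}\frac{(\lambda-j)^2}{(\lambda-1)^2}\cdot
\frac{j+j^2/(\lambda-j)}{\binom lj\binom mj}\\
&\ls\frac{4\xi\eta}{\lambda(\lambda-1)^2}\sum_{j=1}^{\lambda-1}j(\lambda-j)
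=\frac{2(\lambda+1)}{3(\lambda-1)}\,\xi\eta\ls2\xi\eta.\qedhere
\end{align*}
\end{proof}

\section{Concluding remarks}

The shortest nonadmissible word is, up to symmetry, $w=10010$. This is the exceptional
pattern of \cite{KP}. The values found there are $f_w(n)=108,\ 504,\ 2364,\ 11052$ for
$n=5,6,7,8$, while $f_{2,3}(n)=108,\ 504,\ 2376,\ 11232$. So the threshold $k+2$ in
part~(ii) of the Main Theorem cannot be lowered. It would be interesting to know which
words of a given type have the smallest growth rate.

For two-sided cosets, Corollary~1.1 decides in all cases whether \eqref{mv} holds. The
inequality $f_{v,w}(n)\ls f_{l,m}(n)$, however, is established here for arbitrary $v$ and
$w$ only when $n\ls k+1$. We expect it to hold for all $n$, but have not proved this. Our
shifting argument does not apply directly, because avoidance of a general $T_{v,w}$ is not
a condition on the individual words of a chain.

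Lastly, a nonmaximal parabolic subgroup need not be avoided by as many permutations as its
cosets. For the trivial subgroup of $S_4$ this is shown by the well-known values
$|S_7(1234)|=2761$ and $|S_7(1324)|=2762$. One may ask for which parabolic subgroups the
inequality of part~(i) remains true.

\begin{thebibliography}{BNPU}

\bibitem[BNPU]{BNPU} C.~Bean, \'E.~Nadeau, J.~Pantone and H.~Ulfarsson, \emph{Permutations
avoiding bipartite partially ordered patterns have a regular insertion encoding},
arXiv:2312.07716.

\bibitem[Bi]{Bi} Y.~Biers-Ariel, \emph{The number of permutations avoiding a set of
generalized permutation patterns}, J. Integer Seq. \textbf{20} (2017), Article 17.8.3.

\bibitem[El]{El} S.~Elizalde, \emph{The $X$-class and almost-increasing permutations},
Ann. Comb. \textbf{15} (2011), 51--68; arXiv:0710.5168.

\bibitem[FV]{FV} J.~Fran\c con and G.~Viennot, \emph{Permutations selon leurs pics, creux,
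doubles mont\'ees et double descentes, nombres d'Euler et nombres de Genocchi}, Discrete
Math. \textbf{28} (1979), 21--35.

\bibitem[Fr]{Fr} P.~Frankl, \emph{The shifting technique in extremal set theory}, Surveys in
Combinatorics 1987, Cambridge University Press, 1987, 81--110.

\bibitem[GK]{GK} A.~L.~L.~Gao and S.~Kitaev, \emph{On partially ordered patterns of length
4 and 5 in permutations}, Electron. J. Combin. \textbf{26} (2019), no.~3, Paper 3.26.

\bibitem[KP]{KP} S.~Kitaev and A.~Pyatkin, \emph{On permutations avoiding partially ordered
patterns defined by bipartite graphs}, arXiv:2204.08936.

\bibitem[MV]{MV} T.~Mansour and A.~Vainshtein, \emph{Avoiding maximal parabolic subgroups of
$S_k$}, Discrete Math. Theor. Comput. Sci. \textbf{4} (2000), 67--77; arXiv:math/0006164.

\end{thebibliography}

\end{document}
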